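\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\Oin}{\Omega^{\mathrm{in}}}
\newcommand{\qcr}{q_{\mathrm{cr}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Three-Dimensional Steady Euler Flows in Nozzles]{Three-Dimensional Steady Euler Flows with Large Vorticity and Characteristic Discontinuities in Arbitrary Infinitely Long Nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31, 35M30, 35R35, 76G25, 76B03, 76N10}

\begin{abstract}
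We construct subsonic rotational solutions of the steady full Euler equations in three-dimensional infinitely long nozzles of arbitrary shape, with no symmetry. The incoming gas has uniform stagnation pressure. Its entropy may have jumps of any size, which produce characteristic discontinuities. Its streamwise vorticity need not be small: at low Mach number it is restricted only by the helicity constant of the nozzle and, when the inlet is at infinity, by one explicit inequality. For small streamwise vorticity the whole subsonic range of the potential flow is covered. Stagnation points are allowed, and the same results hold for inhomogeneous incompressible fluids. We also prove that a class of swirling vortex sheets with a large jump of the stagnation pressure is structurally stable under non-axisymmetric perturbations of a circular pipe.
\end{abstract}
\maketitle

\section{Introduction}

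Steady flows of an ideal polytropic gas in three space dimensions satisfy the full Euler system
\begin{equation}\label{euler}
\dv(\rho u)=0,\qquad \dv(\rho u\otimes u)+\nabla p=0,\qquad \dv(\rho uB)=0 .
\end{equation}
Here $\rho$, $u\in\R^3$, and $p$ are the density, velocity, and pressure. With adiabatic exponent $\gamma>1$, the Bernoulli function, entropy function, sound speed, and Mach number are
\[
B=\frac{|u|^2}{2}+\frac{\gamma p}{(\gamma-1)\rho},\qquad S=\frac{\gamma p}{(\gamma-1)\rho^\gamma},\qquad c=\sqrt{\frac{\gamma p}{\rho}},\qquad M=\frac{|u|}{c}.
\]
In a smooth flow, $B$ and $S$ are constant along the streamlines. So is the stagnation pressure
\[
P=p\Big(1+\frac{\gamma-1}{2}M^2\Big)^{\frac{\gamma}{\gamma-1}}=\frac{\gamma-1}{\gamma}\big(BS^{-\frac1\gamma}\big)^{\frac{\gamma}{\gamma-1}} .
\]

This paper is about subsonic solutions in infinitely long nozzles. In the plane, Chen, Huang, Wang, and Xiang \cite{CHWX} constructed such solutions with large vorticity, vortex sheets, and entropy waves, without perturbing a background flow. Their proof rests on the stream function, as does the rest of the planar and axisymmetric theory. For general three-dimensional infinite nozzles, the existence theory has to our knowledge been confined to potential flows \cite{DXY}.

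Our main result, Theorem \ref{thm:main}, gives rotational flows in every three-dimensional nozzle of bounded geometry. The nozzle may bend, twist, and change its cross-section, and it need not straighten downstream. We assume that the incoming gas has uniform stagnation pressure. This is the state of a gas that is drawn from a reservoir at rest, with any distribution of temperature, and is then turned by fixed guide vanes. Such a flow carries two kinds of vorticity. The part due to the entropy is unrestricted and may be concentrated on sheets. The streamwise part has no planar counterpart and interacts nonlinearly with the flow. We allow it to be as large as the helicity constant of the nozzle, subject to one further explicit inequality when the inlet is at infinity.

Our second result, Theorem \ref{thm:sheet}, concerns two streams with different stagnation pressures. It is perturbative in the nozzle but not in the jump. It appears to be the first construction of a subsonic contact discontinuity of this kind in a nozzle without symmetry.

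\smallskip
Four difficulties arise. First, there is no stream function, and the vorticity is stretched. Second, no maximum principle fixes the direction of the flow, so that stagnation points and trapped streamlines cannot be excluded. The transport equations may then have many solutions. Third, the vorticity does not decay downstream and continues to stir the fluid, so that no state at the outlet is available for comparison. Fourth, data prescribed at an infinitely distant inlet must be attained, although the velocity that transports them is itself unknown.

\smallskip
Our strategy is as follows. The substitution principle of Munk and Prim \cite{MP} reduces \eqref{euler} to the system $\curl v=\alpha j$, $\dv j=0$, where the flux $j$ is a monotone function of $v$. Following Grad and Rubin \cite{GR}, we alternate between a div--curl problem for $v$ and a transport problem for $\alpha$. We keep all solutions of the transport problem and use a set-valued fixed point theorem. A vector potential defined section by section localizes Arnold's helicity inequality \cite{Ar} with an arbitrarily small loss in the constant. This gives bounds that are uniform along the nozzle. The condition at infinity follows from an exponentially weighted transport estimate which does not require the axial velocity to be positive. For two streams, the main point is that swirl makes the two velocities on the sheet non-parallel, and the free boundary condition is then elliptic.

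\smallskip
We now describe the earlier work. The nozzle problem goes back to Bers \cite{Be}. For potential flows it was solved by Xie--Xin \cite{XX1} in the plane and by Du--Xin--Yan \cite{DXY} in all dimensions. Planar rotational flows were obtained in \cite{XX2,CDX,DXX,CHWX}. Chen--Deng--You \cite{CDY} recently treated general piecewise smooth planar data on a maximal interval of wall amplitudes. For planar and axisymmetric contact discontinuities near a background state, see \cite{Bae,BP,BY,Pa}.

Three-dimensional rotational flows close to a background flow are known in bounded domains; see Alber \cite{Al}, Chen--Xie \cite{CX}, and Weng--Yao \cite{WY}. The quantity $\alpha$ was used for compressible flows in finite cylinders by Weng \cite{We} and Weng--Xin \cite{WX}. In the incompressible case the reduced system describes force-free fields. These were constructed for small non-constant $\alpha$ in \cite{Bi,KNW}, and for constant $\alpha$ in half-cylinders in \cite{BMA}. The work closest in method to our Section \ref{sec:ex} is that of Boulmezaoud--Amari \cite{BA}, who obtained weak incompressible solutions in bounded domains by a fixed point argument with a regularized transport equation.

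\smallskip
Section \ref{sec:form} contains the formulation and the main theorems. Section \ref{sec:pre} introduces a modified problem and the basic estimate, and Section \ref{sec:ex} solves that problem. In Section \ref{sec:prop} we prove regularity, remove the modification, and deduce Theorems \ref{thm:main} and \ref{thm:reg}. Theorem \ref{thm:sheet} is proved in Section \ref{sec:sheet}. Section \ref{sec:rem} lists what remains open.

\section{Mathematical Formulation and Main Results}\label{sec:form}

\subsection{The nozzles}
Let $\Sigma\subset\R^2$ be a bounded, smooth, simply connected domain. A \emph{nozzle} is a domain $\Omega\subset\R^3$ with the following two properties. Its boundary is uniformly smooth: in balls of a fixed radius, $\Omega$ lies on one side of a graph whose derivatives of each order are uniformly bounded. Moreover, $\overline\Omega=T(\overline{I\times\Sigma})$ for an orientation-preserving homeomorphism $T$ which is locally bi-Lipschitz with a uniform constant. We consider two cases.

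\smallskip
\textbf{Case I (doubly infinite nozzle).} $I=\R$, and $T(y)=y$ for $y_1<1$. Statements about the region $x_1<1$ refer to this straight part.

\textbf{Case II (semi-infinite nozzle).} $I=(0,\infty)$. The inlet is the part $T(\{0\}\times\Sigma)$ of the smooth boundary.

\smallskip
We write $t$ for the first component of $T^{-1}$ and $\nu$ for the outward normal. Let $\kappa^2$ be the smaller of the first Dirichlet eigenvalue and the first positive Neumann eigenvalue of $\Sigma$. The \emph{helicity constant} $\lambda=\lambda(\Omega)$ is the largest number such that
\begin{equation}\label{hel}
\lambda\,\Big|\int_\Omega a\cdot\curl a\,dx\Big|\le\int_\Omega|\curl a|^2dx\qquad\text{for all }a\in C_c^\infty(\Omega;\R^3).
\end{equation}
We show in Section \ref{sec:pre} that $\lambda>0$ for every nozzle.

\subsection{Weak solutions with uniform stagnation pressure}
If $P$ is constant, we may scale $(\rho,p)$ so that $P=1/\gamma$. Put $h=(\gamma-1)B$ and $v=h^{-1/2}u$. Then
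\begin{equation}\label{MP}
\rho=\frac{\varrho}{h},\qquad u=\sqrt h\,v,\qquad p=\frac{\varrho^\gamma}{\gamma},\qquad\text{where }\ \varrho=\varrho(|v|)=\Big(1-\frac{\gamma-1}{2}|v|^2\Big)^{\frac1{\gamma-1}} .
\end{equation}
The flow is subsonic exactly when $|v|<\qcr:=\sqrt{2/(\gamma+1)}$. With $j=\varrho v$, we consider the system
\begin{equation}\label{red}
\dv j=0,\qquad \curl v=\alpha j,\qquad \dv(\xi j)=0 .
\end{equation}
The function $\xi$ labels the streamlines, and $h$ will be a function of $\xi$. For a smooth flow,
\[
\alpha=(\gamma p)^{-1/\gamma}\,|u|^{-2}\,u\cdot\curl u ,
\]
so $\alpha$ measures the streamwise vorticity relative to the speed. It is transported as well, since $\dv(\alpha j)=0$. The following is a weak form of the principle of \cite{MP}.

\begin{proposition}\label{prop:MP}
Let $v\in W^{1,2}_{\rm loc}(\Omega)$ with $|v|<\qcr$ and $\alpha,\xi\in L^\infty(\Omega)$ solve \eqref{red}. Let $H$ be a Borel function with values between two positive constants, and let $h=H(\xi)$. Then \eqref{MP} is a distributional solution of \eqref{euler}, and $\dv(\rho uS)=0$.
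\end{proposition}

\begin{proof}
Since $v\times\curl v=0$, we have $j\cdot\nabla v=\frac12\varrho\nabla|v|^2=-\nabla p$. As $\rho u\otimes u=j\otimes v$, the momentum equation follows. The renormalization theorem of DiPerna--Lions \cite{DL} for divergence-free Sobolev fields gives $\dv(F(\xi)j)=0$ for all $F\in C^1$. Bounded pointwise limits extend this to bounded Borel functions $F$. Each of $\rho u$, $\rho uB$, and $\rho uS$ has the form $F(\xi)j$.
\end{proof}

At a jump of $H$, the density and the tangential velocity jump across a level set of $\xi$, while the pressure stays continuous. This is a characteristic discontinuity, and its strength is arbitrary.

For an inhomogeneous incompressible fluid we use \eqref{red} with $j=v$, and set $\rho=1/h$, $u=\sqrt h\,v$, and $p=P-\frac12|v|^2$. The same proof gives $\dv u=\dv(\rho u)=0$ and the momentum equation.

\subsection{Conditions at the inlet}
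In Case I the data are an incoming flow and its labels. The flow is a subsonic field $v_-\in C^1(\overline\Sigma;\R^3)$, independent of $x_1$ and tangent to the wall, whose flux $j_-$ has first component $j_{-,1}>0$ on $\overline\Sigma$. It solves \eqref{red} with Lipschitz functions $\alpha_-,\xi_-$ on $\overline\Sigma$. We set $m=\max|j_-|$ and $g=0$, and require
\begin{equation}\label{inI}
(v,\alpha,\xi)\to(v_-,\alpha_-,\xi_-)\qquad\text{uniformly as }x_1\to-\infty .
\end{equation}

In Case II we fix $g\in C^\infty(\partial\Omega)$, supported in the inlet, with $g\ge0$ and $\max g=1$. The data are a number $m>0$ and arbitrary bounded measurable functions $\alpha_-,\xi_-$ on the inlet. We require, in the sense of normal traces,
\begin{equation}\label{inII}
\alpha j\cdot\nu=-mg\alpha_-,\qquad \xi j\cdot\nu=-mg\xi_-\qquad\text{on }\partial\Omega .
\end{equation}

\medskip
\textbf{Problem 2.1($m$).} Find $v\in C(\overline\Omega)\cap W^{1,2}_{\rm loc}(\Omega)$ and $\alpha,\xi\in L^\infty(\Omega)$ that satisfy \eqref{red}, the inlet condition \eqref{inI} or \eqref{inII}, and
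\[
j\cdot\nu=-mg\ \text{ on }\partial\Omega,\qquad \sup_\Omega|v|<\qcr .
\]
For an incompressible fluid the bound on $|v|$ is dropped.

\medskip
The parameter $m$ determines the largest Mach number at the inlet in Case I, and the normal flux in Case II. We measure the vorticity of the data by $A=\|\alpha_-\|_{L^\infty}$ and, in Case I, by
\begin{equation}\label{K}
K=A+\theta\osc\alpha_-+\big(8\theta\|\nabla\alpha_-\|_{L^\infty}\big)^{1/2},\qquad \theta=\frac{m}{\min j_{-,1}} .
\end{equation}
In Case II we put $K=0$.

\subsection{Main theorems}

\begin{theorem}[Flows with large vorticity in arbitrary nozzles]\label{thm:main}
Let $\Omega$ be any nozzle in Case I or II. Problem {\rm 2.1($m$)} has a solution in each of the following situations.
\begin{itemize}
\item[(i)] $A\le A_0$, $K\le K_0$, and $m\le m_0$. Here $A_0<\lambda(\Omega)$ and $K_0<\kappa$ are arbitrary, and $m_0>0$ depends only on $\Omega,\gamma,g,A_0,K_0$.
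\item[(ii)] There is a potential flow $\nabla\varphi_0$ with $\sup|\nabla\varphi_0|<\bar q<\qcr$, having the same total flux as $v_-$ in Case I and normal flux $-mg$ in Case II. In Case I, $|v_-|\le\bar q$. Finally $A,K\le\delta$, where $\delta>0$ depends only on $\Omega,\gamma,\varphi_0,\bar q$.
\item[(iii)] The fluid is incompressible, $A<\lambda(\Omega)$, $K<\kappa$, and $m>0$ is arbitrary.
\end{itemize}
The solution satisfies $|\alpha|\le A$, and $v$ is bounded and uniformly log-Lipschitz on $\overline\Omega$. The convergence in \eqref{inI} is exponential. For every $H$ as in Proposition {\rm\ref{prop:MP}}, it gives a weak solution of the Euler equations with continuous pressure, which is uniformly subsonic in {\rm(i)} and {\rm(ii)}.
\end{theorem}

Since $v$ is log-Lipschitz, its streamlines are unique. We call a streamline \emph{entering} if it comes from $x_1=-\infty$ in Case I, or from $\{g>0\}$ in Case II. Let $\Oin\subset\overline\Omega$ be the union of the entering streamlines.

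\begin{theorem}[Streamlines and characteristic discontinuities]\label{thm:reg}
The solutions of Theorem {\rm\ref{thm:main}} have the following properties.
\begin{itemize}
\item[(a)] $\Oin$ is relatively open, and $\alpha,\xi$ keep their inlet values along the entering streamlines. Almost every entering streamline tends to the outlet $t=+\infty$.
\item[(b)] In Case I, $v\in C^1(\Oin)$. In situation {\rm(ii)} of Case I, if $\inf|\nabla\varphi_0|>0$ and $\delta$ is small, then $\Oin=\overline\Omega$.
\item[(c)] Let the data be smooth. In Case I, let also $\Sigma$ be a disc and the data axisymmetric; the nozzle remains arbitrary. Then $v,\alpha,\xi\in C^\infty(\Oin)$. If $H$ is piecewise smooth and jumps at regular values of $\xi_-$, then in $\Oin$ the discontinuities are smooth stream surfaces, and the flow is smooth up to them from both sides.
\end{itemize}
\end{theorem}

\begin{remark}\rm
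The conditions $A<\lambda$ and $K<\kappa$ are not smallness conditions. For the pipe of radius one, $\kappa\approx1.84$ and $\lambda\approx3.11$. The latter is the value at which stationary helical waves appear; see Taylor \cite{Ta}. The incompressible flow $v_-=J_0(\alpha r)e_1+J_1(\alpha r)e_\vartheta$, with Bessel functions $J_0,J_1$ and constant $\alpha$, has $K=|\alpha|$. Its swirl angle at the wall is about $60^\circ$ when $\alpha$ is near $\kappa$. Its axial velocity changes sign when $\alpha>2.41$, which is inside the range allowed in Case II. These numerical values are not used in the proofs.
\end{remark}

\begin{remark}\rm
An incoming compressible flow with non-constant $\alpha_-$ in the unit pipe is
\[
v_-=U\big(\sqrt{1-2\tau^2r^2}\,e_1+\tau re_\vartheta\big),\qquad \alpha_-=\frac{2\tau}{\varrho\sqrt{1-2\tau^2r^2}} .
\]
It satisfies $K<\kappa$ for $|\tau|\le\frac14$ and small $U>0$. For constant $\alpha$ we also prove uniqueness and find the critical flux; see Proposition \ref{prop:const}.
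\end{remark}

We turn to two streams. Use cylindrical coordinates $(x_1,r,\vartheta)$, and fix $r_0\in(0,1)$ and positive constants $p_0,\rho_i,U_i$ with $\rho_iU_i^2<\gamma p_0$ for $i=1,2$. In the core $\mathcal N_1=\{r<r_0\}$ take the constant state $(\rho_1,U_1e_1,p_0)$. In $\mathcal N_2=\{r_0<r<1\}$ take the flow with velocity $U_2e_1+\Gamma r^{-1}e_\vartheta$ and constant $B,S$, whose density and pressure at $r=r_0$ are $\rho_2$ and $p_0$. We denote this vortex sheet by $(\bar\rho,\bar u,\bar p)$.

\begin{theorem}[Vortex sheets with a jump of the stagnation pressure]\label{thm:sheet}
Assume that
\begin{equation}\label{jet}
d:=\frac{\rho_2U_2^2}{\rho_1U_1^2}<\frac{2r_0^2}{1+r_0^2}.
\end{equation}
There is $\Gamma_0>0$ with the following property. Let $0<|\Gamma|<\Gamma_0$, and let $l\ge3$ be an integer. For every sufficiently small $f\in H^{l+1/2}(\R\times\mathbb T)$, system \eqref{euler} has a uniformly subsonic, piecewise $C^1$ weak solution in the nozzle $\{r<1+f(x_1,\vartheta)\}$, tangent to the wall, with a vortex sheet
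\[
r=r_0+\chi(x_1,\vartheta),\qquad \|\chi\|_{H^{l+1/2}}\le C\|f\|_{H^{l+1/2}} .
\]
Each stream is irrotational and has the same $B$, $S$, mass flux, and circulation as the background. The solution tends to the background as $|x_1|\to\infty$. It is unique among such flows with $\chi$ small in $H^{l+1/2}$ and velocity perturbation small in $H^l$.
\end{theorem}

\section{Mathematical Reformulation and Preliminary Results}\label{sec:pre}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Let $\X$ be the space of fields $w\in L^2_{\rm loc}(\overline\Omega)$ such that $\int w\cdot\nabla\phi=0$ for every locally Lipschitz $\phi$ whose gradient has compact support in $\overline\Omega$. These fields are divergence-free and tangent to $\partial\Omega$, and their flux through the nozzle is zero.

We move fields between $I\times\Sigma$ and $\Omega$ by $T$, treating velocities and vector potentials as $1$-forms, and fluxes and vorticities as $2$-forms. This preserves $\X$, the relation $w=\curl a$, and the vanishing of tangential traces. It changes pointwise norms by bounded factors.

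\subsection{Vector potentials}

\begin{lemma}\label{lem:P}
There is a linear map $\cP:\X\to L^2_{\rm loc}(\overline\Omega)$ such that $\curl\cP w=w$, the tangential trace of $\cP w$ vanishes, and
\[
\|\eta(t)\cP w\|\le C\|\eta(t)w\|\qquad\text{for every measurable }\eta .
\]
In Case I, $\|\cP w(x_1,\cdot)\|_{L^2(\Sigma)}\le\kappa^{-1}\|w(x_1,\cdot)\|_{L^2(\Sigma)}$ for a.e.\ $x_1<1$.
\end{lemma}

\begin{proof}
We work in $\R\times\Sigma$, extending $w=(w_1,w')$ by zero in Case II. For a.e.\ $y_1$, the function $w_1$ has mean zero on $\Sigma$. Solve $\Delta'f=w_1$ in $\Sigma$ with zero Neumann data, and decompose orthogonally
\[
w'=\nabla'f_1+(\partial_3\psi,-\partial_2\psi),\qquad \psi\in H^1_0(\Sigma).
\]
The definition of $\X$ gives $\int(\nabla'f_1\cdot\nabla'\phi-\nabla'f\cdot\nabla'\partial_1\phi)=0$ for test functions $\phi$ on $\R\times\overline\Sigma$. Thus $\partial_1\nabla'f=-\nabla'f_1$. Set
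\[
\cP w=(\psi,\,-\partial_3f,\,\partial_2f).
\]
By the boundary conditions on $f$ and $\psi$, the identity $\curl\cP w=w$ holds in $\R^3$ after extension by zero. So the tangential trace vanishes. On each section, $\|\nabla'f\|\le\kappa^{-1}\|w_1\|$ and $\|\psi\|\le\kappa^{-1}\|w'\|$, which gives both estimates.
\end{proof}

If $a\in C_c^\infty(\Omega)$ and $w=\curl a$, then $\int a\cdot w=\int w\cdot\cP w$. Hence $\lambda>0$. The form $\int a\cdot\curl b$ is symmetric, so \eqref{hel} yields by polarization and density
\begin{equation}\label{hel2}
\Big|\int a\cdot\curl b\Big|\le\lambda^{-1}\|\curl a\|\,\|\curl b\|\qquad\text{for }a,b\in H_0(\curl;\Omega).
\end{equation}

Let $w\in\X$, let $\curl e=z$, and let $\eta=\eta(t)\ge0$ be Lipschitz with $(\eta+|\eta'|)(|w|+|e|+|z|)\in L^2$. Integration by parts against $\eta^2\cP w$ gives
\begin{equation}\label{ibp}
\int\eta^2w\cdot e=\int\eta^2\,\cP w\cdot z-2\int\eta\,(\nabla\eta\times\cP w)\cdot e .
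\end{equation}

\subsection{The elliptic cut-off and the basic estimate}
Fix $\bar q<\qcr$. On $[0,\qcr]$ the derivative $(s\varrho(s))'=\varrho(1-M^2)$ decreases from $1$ to $0$. Take any $\sigma>0$ below its value at $\bar q$. Choose a smooth function $Q$ with $\sigma\le Q'\le1$, equal to $s\varrho(s)$ for $s\le\bar q$ and to a constant multiple of $s$ for large $s$. Put $J(v)=Q(|v|)v/|v|$. For an incompressible fluid put $J(v)=v$, $\sigma=1$, and $\bar q=\infty$.

The matrix $DJ$ is symmetric with eigenvalues in $[\sigma,1]$. So $J$ is a bi-Lipschitz map of $\R^3$, and
\begin{equation}\label{mono}
w\cdot(v-\tilde v)\ge|w|^2,\qquad |v-\tilde v|\le\sigma^{-1}|w|\qquad\text{for }w=J(v)-J(\tilde v).
\end{equation}
For $s\in\R$ let $\eta_s=e^{-\varepsilon|t-s|}$.

\begin{lemma}\label{lem:basic}
There are $\varepsilon_0,C_1>0$, depending only on $\Omega$ and $\sigma$, such that the following holds for $0<\varepsilon\le\varepsilon_0$ and $\eta=\eta_s$. Suppose that $\eta(v-\tilde v),\eta f,\eta z\in L^2$ and
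\[
w:=J(v)-J(\tilde v)\in\X,\qquad \curl(v-\tilde v-f)=z\in\X .
\]
Then
\begin{align}
(1-C_1\varepsilon)\|\eta w\|^2&\le\int\eta^2\,\cP w\cdot z+C_1\|\eta w\|\,\|\eta f\|,\label{b1}\\
\|\eta w\|&\le(\lambda^{-1}+C_1\varepsilon)\|\eta z\|+C_1\|\eta f\| .\label{b2}
\end{align}
\end{lemma}

\begin{proof}
Take $e=v-\tilde v-f$ in \eqref{ibp}. Since $|\nabla\eta|\le C\varepsilon\eta$, \eqref{mono} and Lemma \ref{lem:P} give \eqref{b1}. Next,
\[
\int\eta^2\,\cP w\cdot z=\int\eta\cP w\cdot\curl(\eta\cP z)-\int\eta\cP w\cdot(\nabla\eta\times\cP z).
\]
We have $\|\curl(\eta\cP w)\|\le(1+C\varepsilon)\|\eta w\|$, and likewise for $z$. By \eqref{hel2}, the right-hand side is at most $(\lambda^{-1}+C\varepsilon)\|\eta w\|\|\eta z\|$. This gives \eqref{b2} after enlarging $C_1$.
\end{proof}

Given $A_0<\lambda$, we fix $\varepsilon\le\varepsilon_0$ so that
\begin{equation}\label{eps}
A_0(\lambda^{-1}+C_1\varepsilon)<1,\qquad C_1\varepsilon<1 .
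\end{equation}
We set $\|w\|_{\ul}=\sup_s\|\eta_sw\|$. This norm is equivalent to $\sup_s\|w\|_{L^2(\{|t-s|<1\})}$.

\subsection{A modified problem}
We extend the data to reference fields that are independent of $y_1$ in the cylinder, and move them to $\Omega$ by $T$. The functions $\alpha^0,\xi^0$ extend $\alpha_-,\xi_-$. In Case I, $j^0$ extends $j_-$. In Case II, $j^0=m\hat g(y')e_1$ in the cylinder, where $\hat g\,dy'$ is the pull-back of $g\,dS$.

In the cylinder, $\alpha^0j^0$ has the form $(\omega_1,\partial_3\psi,-\partial_2\psi)$ with $\psi|_{\partial\Sigma}=0$. It is the curl of $\hat v=(\psi,-\partial_3f,\partial_2f)$, where $\Delta'f=\omega_1$ and $f|_{\partial\Sigma}=0$. In Case II let $v^0=\hat v$, and in Case I let $v^0$ extend $v_-$. In both cases
\begin{equation}\label{ref}
\curl v^0=\curl\hat v=\alpha^0j^0,\qquad |j^0|+|v^0|\le Cm,\qquad|\hat v|\le CAm .
\end{equation}
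In Case I we also use, for $\mu>0$, the norm $\|w\|_\mu=\|e^{-\mu x_1}w\|_{L^2(\{x_1<0\})}$.

\medskip
\textbf{Problem 3.1($m$).} Find $v$ with $\|v\|_{\ul}<\infty$ and $\alpha,\xi\in L^\infty$ such that, with $j=J(v)$,
\[
\curl v=\alpha j,\qquad j-j^0\in\X,\qquad \alpha j-\alpha^0j^0\in\X,\qquad \xi j-\xi^0j^0\in\X .
\]
In Case I we require also that $\|(v-v_-,\alpha-\alpha_-,\xi-\xi_-)\|_\mu<\infty$ for some $\mu>0$.

\section{Existence of Solutions with Large Vorticity}\label{sec:ex}

\begin{theorem}\label{thm:mod}
Let $A\le A_0<\lambda$. In Case I, let $|v_-|\le\bar q$ and $K<\sqrt\sigma\,\kappa$. Then Problem {\rm 3.1($m$)} has a solution with $|\alpha|\le A$ and $\|v\|_{\ul}\le Cm$, where $C$ depends only on $\Omega,\sigma,A_0$.
\end{theorem}

The proof has four steps. All statements that involve $\|\cdot\|_\mu$ concern Case I only. In that case \eqref{K} and $K<\sqrt\sigma\,\kappa$ allow us to fix $\mu>0$ with
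\begin{equation}\label{mu}
A+\theta\osc\alpha_-+\frac{\theta}{\mu}\|\nabla\alpha_-\|_{L^\infty}<\kappa-\frac{2\mu}{\sigma}.
\end{equation}
Let $\zeta=e^{-\mu t}$ for $t\le0$ and $\zeta=(1-t)_+$ for $t\ge0$.

\subsection{Step 1: The velocity for a given vorticity}
Let $z\in\X$ with $\|z\|_{\ul}<\infty$. We claim that there is a unique $w=W(z)\in\X$ with $\eta_0w\in L^2$ such that
\[
\curl v=\alpha^0j^0+z\qquad\text{for }v=J^{-1}(j^0+w).
\]
Put $\tilde v=J^{-1}(j^0)$, $f=v^0-\tilde v+\cP z$, and $f_n=\mathbf 1_{\{|t|<n\}}f$. The map $w\mapsto J^{-1}(j^0+w)-\tilde v$, followed by the orthogonal projection, is Lipschitz and strongly monotone on the Hilbert space $\X\cap L^2$. It is therefore onto. So there is $w_n\in\X\cap L^2$ such that $J^{-1}(j^0+w_n)-\tilde v-f_n$ is orthogonal to $\X\cap L^2$, and in particular curl-free. By \eqref{b2},
\[
\|\eta_0(w_n-w_k)\|\le C_1\|\eta_0(f_n-f_k)\|\to0 .
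\]
The limit is the required field, and \eqref{b2} also gives uniqueness. Applying \eqref{b2} to $v$ and $\tilde v$ with $f=v^0-\tilde v$, we obtain
\begin{equation}\label{W}
\|W(z)\|_{\ul}\le(\lambda^{-1}+C_1\varepsilon)\|z\|_{\ul}+Cm .
\end{equation}

The map $W$ has the following compactness property:
\begin{equation}\label{cpt}
\text{if }\sup_n\|z_n\|_{\ul}<\infty\text{ and }z_n\rightharpoonup z\text{ in }L^2_{\rm loc}(\overline\Omega),\text{ then }\|\eta_0(W(z_n)-W(z))\|\to0 .
\end{equation}
Indeed, let $a_n=\cP(W(z_n)-W(z))$, and extend all fields by zero. Then $a_n$ and $\curl a_n$ are bounded in $L^2_{\rm loc}(\R^3)$, while $z_n-z$ is divergence-free in $\R^3$ and tends weakly to zero. By the div--curl lemma \cite{Mu}, $a_n\cdot(z_n-z)\to0$ in $\mathcal D'(\R^3)$. These products are bounded in $L^1(\{|t-s|<1\})$ uniformly in $n$ and $s$. Hence $\int\eta_0^2\,a_n\cdot(z_n-z)\to0$, and \eqref{cpt} follows from \eqref{b1}.

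\subsection{Step 2: Decay of the velocity at the inlet}
Let $\|z\|_{\ul}\le R$, $\|z\|_\mu<\infty$, and $w=W(z)$. From now on $C_*$ denotes constants that may depend on the data and on $R$, but not on $\|z\|_\mu$.

On the support of $\zeta$ we have $w=J(v)-J(v_-)$ and $\curl(v-v_-)=z$. Use \eqref{ibp} with $e=v-v_-$ and the weight $\zeta_n=\min(\zeta,ne^{\mu t})$, $n\ge1$. It satisfies $|\zeta_n'|\le\mu\zeta_n$ for $t<0$. The region $0<t<1$ contributes at most $C_*$. Writing $E_n=\|\zeta_nw\|_{L^2(\{x_1<0\})}$, we obtain from \eqref{mono} and the sectional bound in Lemma \ref{lem:P}
\[
E_n^2\le\kappa^{-1}E_n\big(\|z\|_\mu+2\mu\sigma^{-1}E_n\big)+C_* .
\]
Letting $n\to\infty$ gives
\begin{equation}\label{Wmu}
\|W(z)\|_\mu\le\frac{\|z\|_\mu}{\kappa-2\mu/\sigma}+C_* .
\end{equation}

\subsection{Step 3: The transport equation}
Let $w$ be as in Step 2, or as in Step 1 in Case II, and let $j=j^0+w$. We claim that there is a function $\alpha$, with values between $\inf\alpha_-$ and $\sup\alpha_-$, such that $\alpha j-\alpha^0j^0\in\X$ and
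\begin{equation}\label{tr}
\|\alpha-\alpha_-\|_\mu\le\frac{\osc\alpha_-+\mu^{-1}\|\nabla\alpha_-\|_{L^\infty}}{\min j_{-,1}}\,\|w\|_\mu+C_* .
\end{equation}
The same statement holds for $\xi$, with the same proof.

We work in the cylinder. Cut off $\cP w$ in $y_1$, approximate the result in $H_0(\curl)$ by test fields, and take the curl. This gives divergence-free fields $w_n\in C_c^\infty(I\times\Sigma)$ with $w_n\to w$ in $L^2$ on bounded sets, and $\|w_n-w\|_\mu\to0$. In Case I let $j_n^0=j_-$. In Case II let $j^0_n=m\hat g_ne_1$, where $\hat g_n$ is smooth and positive on $\overline\Sigma$, and $\hat g_n\to\hat g$ in $L^2(\Sigma)$.

The field $j_n=j_n^0+w_n$ is bounded, Lipschitz, divergence-free, and tangent to the boundary of $\R\times\Sigma$. Far upstream it equals $j_n^0$. There its first component is positive, and $\alpha^0$ is constant along its trajectories. On each trajectory of $j_n$ that comes from this region, let $\alpha_n$ be that constant value. On all other trajectories let $\alpha_n=\inf\alpha_-$.

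The flow of $j_n$ preserves volume and $\alpha_n$. Hence $\alpha_nj_n$ and $\alpha_n^2j_n$ are divergence-free with zero normal trace. The field $\alpha_nj_n-\alpha^0j_n^0$ vanishes upstream of the support of $w_n$, so it lies in $\X$. Let $\alpha$ be a weak-$*$ limit point of $\alpha_n$. Since $j_n\to j$ strongly, $\alpha j-\alpha^0j^0\in\X$.

In Case I, the function $\beta_n=\alpha_n-\alpha_-$ vanishes far upstream. Since $j_-\cdot\nabla\alpha_-=0$, it satisfies
\[
\dv(\beta_n^2j_n)=-2\beta_n\,w_n\cdot\nabla\alpha_- .
\]
Testing with $\zeta^2$ gives
\[
\mu\int_{x_1<0}\zeta^2\beta_n^2\,(j_{-,1}+w_{n,1})\le\|\nabla\alpha_-\|_{L^\infty}\|\beta_n\|_\mu\|w_n\|_\mu+C_* .
\]
The factor $j_{-,1}+w_{n,1}$ need not be positive. We move the term with $w_{n,1}$ to the right and use $|\beta_n|\le\osc\alpha_-$ to obtain
\[
\mu\,(\min j_{-,1})\,\|\beta_n\|_\mu^2\le\big(\mu\osc\alpha_-+\|\nabla\alpha_-\|_{L^\infty}\big)\|\beta_n\|_\mu\|w_n\|_\mu+C_* .
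\]
Now \eqref{tr} follows by weak lower semicontinuity.

\subsection{Step 4: The fixed point}
For $R,N>0$ define
\begin{align*}
\cK&=\{z\in\X:\ \|z\|_{\ul}\le R,\ \|z\|_\mu\le N\},\\
\Phi(z)&=\cK\cap\big\{\alpha\,(j^0+W(z))-\alpha^0j^0:\ \|\alpha\|_{L^\infty}\le A\big\}.
\end{align*}
The set $\cK$ is nonempty and convex. It is compact and metrizable in the weak topology of $L^2(\eta_0^2dx)$. Each $\Phi(z)$ is convex. The graph of $\Phi$ is closed, by \eqref{cpt} and the weak-$*$ compactness of $\{\|\alpha\|_{L^\infty}\le A\}$.

We choose $R$ and $N$ so that $\Phi(z)\ne\emptyset$ for all $z\in\cK$. Let $w=W(z)$, take $\alpha$ from Step 3, and put
\begin{equation}\label{zp}
z'=\alpha j-\alpha^0j^0=\alpha w+(\alpha-\alpha^0)j^0\in\X .
\end{equation}
By \eqref{W}, $\|z'\|_{\ul}\le A_0(\lambda^{-1}+C_1\varepsilon)R+Cm$. By \eqref{eps}, this is at most $R$ if $R=C'm$ with $C'$ large. With $R$ fixed, \eqref{Wmu} and \eqref{tr} give
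\[
\|z'\|_\mu\le\frac{A+\theta\osc\alpha_-+\theta\mu^{-1}\|\nabla\alpha_-\|_{L^\infty}}{\kappa-2\mu/\sigma}\,N+C_* .
\]
By \eqref{mu}, this is at most $N$ if $N$ is large. Thus $z'\in\Phi(z)$.

The Kakutani--Fan--Glicksberg theorem \cite{Gl} states that a set-valued map of a nonempty compact convex subset of a locally convex Hausdorff space into itself, with closed graph and nonempty convex values, has a fixed point. So there is $z\in\Phi(z)$. The corresponding $v$ and $\alpha$ satisfy $\curl v=\alpha^0j^0+z=\alpha j$ and $\|v\|_{\ul}\le Cm$. In Case I, $\|v-v_-\|_\mu<\infty$ by \eqref{Wmu}, and $\|\alpha-\alpha_-\|_\mu<\infty$ because $(\alpha-\alpha_-)j_-=z-\alpha w$. Step 3 provides $\xi$. This proves Theorem \ref{thm:mod}. \qed

\section{Further Properties of the Solutions}\label{sec:prop}

\subsection{Regularity of the velocity}
We use two standard local results for uniformly elliptic scalar equations in divergence form. Both hold in the interior and up to a smooth boundary with a conormal condition and smooth boundary data.
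\begin{itemize}
\item[(E1)] Suppose that $\partial_p\mathcal A(y,p)$ is bounded and uniformly positive definite, and that $|\mathcal A(y,p)-\mathcal A(\tilde y,p)|\le C(1+|p|)|y-\tilde y|^{1/2}$. Then bounded weak solutions of $\dv\mathcal A(y,\nabla\phi)=0$ satisfy a $C^{1,\beta}$ estimate for some $\beta>0$; see \cite{Li}.
\item[(E2)] Suppose that $a$ is H\"older continuous and $\dv(a\nabla\phi+F)=0$. If $F$ belongs to $L^s$ with $2\le s<\infty$, or to $BMO$, then so does $\nabla\phi$. If $a,F\in C^{k,\beta}$, then $\nabla\phi\in C^{k,\beta}$. The corresponding linear estimates hold; see \cite[Chapter 3]{Tr}.
\end{itemize}

\begin{lemma}\label{lem:reg}
Let $\|v\|_{\ul}\le C_0$, $|\curl v|\le C_0|v|$, $\dv J(v)=0$, and $J(v)\cdot\nu=-mg$ with $m\le C_0$. Then $v$ is bounded, $\nabla v$ is uniformly locally in $BMO$, and $v$ is uniformly log-Lipschitz on $\overline\Omega$. The bounds depend only on $\Omega,J,g,C_0$. If $\curl v\in C^{k,\beta}$ in a relatively open subset of $\overline\Omega$, then $v\in C^{k+1,\beta}_{\rm loc}$ there.
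\end{lemma}

\begin{proof}
We argue near a boundary point, since the interior case is simpler. Flatten the boundary to $y_3=0$ and regard $v$ as a $1$-form. Extend it by a higher-order reflection, that is, by a linear combination of its pull-backs under the maps $y_3\mapsto-iy_3$, $i=1,\dots,k+3$. This extension commutes with the curl and preserves $L^s$ and $C^{k,\beta}$. With a cut-off function $\chi$, set
\[
b=\curl(-\Delta)^{-1}\curl(\chi v).
\]
Where $\chi=1$ we have $v=b+\nabla\phi$, and $\phi$ solves a conormal problem for
\begin{equation}\label{con}
\dv\mathcal A(y,\nabla\phi+b)=0 .
\end{equation}
Here $\mathcal A$ is $J$ in the new coordinates. It is the sum of a linear map with smooth coefficients and a bounded map.

If $v\in L^s$, then $\nabla b\in L^s$. Starting from $s=2$, we get $b\in L^6$. Then $\nabla\phi\in L^6$ by (E2), applied to the linear part of $\mathcal A$. Hence $v\in L^6$, $\phi$ is bounded, and $b\in C^{1/2}$ in a smaller ball. Now (E1) shows that $v$ is H\"older continuous. In particular $\curl v$ is bounded and $\nabla b\in BMO$.

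Difference quotients give $\phi\in H^2$. For $i=1,2$, the derivative $\partial_i\phi$ solves the conormal problem for
\begin{equation}\label{diff}
\dv\big(a\nabla\partial_i\phi+a\,\partial_ib+(\partial_{y_i}\mathcal A)(y,v)\big)=0,\qquad a=\partial_p\mathcal A(y,v).
\end{equation}
Multiplication by a H\"older function preserves $BMO$ locally. So (E2) gives $\nabla\partial_i\phi\in BMO$, and \eqref{con} then gives $\partial_3^2\phi\in BMO$. Thus $\nabla v\in BMO$, which implies the log-Lipschitz bound. The last assertion follows from \eqref{diff} and (E2) by induction on $k$.
\end{proof}

\subsection{Streamlines and the asymptotic state at the inlet}\label{sub:stream}
Let $(v,\alpha,\xi)$ be given by Theorem \ref{thm:mod}. By Lemma \ref{lem:reg}, $j$ is log-Lipschitz. As in Yudovich's theory \cite{Yu}, its trajectories are unique and depend H\"older continuously on their starting points over bounded times. Since $j\cdot\nu\le0$, a forward trajectory from an interior point never reaches $\partial\Omega$. In Case I the wall is invariant. By \cite{DL}, the flow preserves volume, and $\alpha,\xi$ are constant along almost every trajectory. In Case II, \eqref{inII} identifies these constants on the entering streamlines with $\alpha_-,\xi_-$.

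In Case I, we say that a function \emph{decays} in a given norm if its norm on $\{|x_1-s|<1\}$ is $O(e^{cs})$ as $s\to-\infty$, for some $c>0$. The difference $v-v_-$ decays in $L^2$. By interpolation it decays in $C^\beta$ for every $\beta<1$. So there is $s_0>0$ such that $j_1\ge\frac12\min j_{-,1}$ for $x_1\le-s_0$. In this region the streamlines are graphs $x'=X(x_1)$, along which
\[
\Big|\frac{d}{dx_1}\alpha_-(X)\Big|=\frac{|(j-j_-)\cdot\nabla\alpha_-|}{j_1}\le Ce^{cx_1}.
\]
Hence the limit $\hat\alpha=\lim_{x_1\to-\infty}\alpha_-(X(x_1))$ exists on each streamline, and $\hat\alpha-\alpha_-$ decays in $L^\infty$. The integral $\int_\Sigma|\alpha-\hat\alpha|\,j_1\,dx'$ is independent of $x_1$, and $\alpha-\alpha_-$ decays in $L^2$. Therefore $\alpha=\hat\alpha$ almost everywhere. The same argument applies to $\xi$. This proves \eqref{inI} with an exponential rate.

\subsection{Removal of the cut-off}

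\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
In situation (iii) there is no cut-off, and the result follows from Theorem \ref{thm:mod}, Lemma \ref{lem:reg}, and \S\ref{sub:stream}. In the other two situations it remains to show that $|v|\le\bar q$.

(i) Choose $\bar q$ so small that $\sigma$ can be taken with $K_0<\sqrt\sigma\,\kappa$. For small $m$, Theorem \ref{thm:mod} applies. The solution is bounded in $C^{1/2}$ by Lemma \ref{lem:reg}, and $\|v\|_{\ul}\le Cm$. By interpolation, $\sup|v|\le\bar q$ if $m\le m_0$.

(ii) Use the given $\bar q$, and take $A_0=\lambda/2$ and $\delta<\min(A_0,\sqrt\sigma\,\kappa)$. Put $f=\hat v+\cP(\alpha j-\alpha^0j^0)$. By \eqref{ref},
\[
\curl(v-\nabla\varphi_0-f)=0,\qquad\|f\|_{\ul}\le CA .
\]
The assumption on the flux gives $J(v)-J(\nabla\varphi_0)\in\X$. So \eqref{b2} yields $\|v-\nabla\varphi_0\|_{\ul}\le C\delta$. Lemma \ref{lem:reg} applies to both fields, and interpolation gives
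\begin{equation}\label{close}
\sup_\Omega|v-\nabla\varphi_0|\to0\qquad\text{as }\delta\to0 .
\end{equation}
Thus $|v|\le\bar q$ for small $\delta$.
\end{proof}

\subsection{Smoothness and the characteristic discontinuities}

\begin{proof}[Proof of Theorem {\rm\ref{thm:reg}}]
There are four steps.

\smallskip
1. \emph{Proof of} (a). The entering streamlines cross the surface $\{g>0\}$, or the section $\{x_1=-s_0\}$, transversally and only once. So $\Oin$ is relatively open. The values of $\alpha,\xi$ were identified in \S\ref{sub:stream}. Let $E\subset\overline\Omega$ be compact. The time that an entering streamline spends in $E$, integrated against the incoming flux, is at most $|E|$. Since $j$ is bounded, almost every entering streamline eventually leaves every compact set. It cannot return to $x_1<-s_0$ in Case I. Hence $t\to+\infty$ along it.

\smallskip
2. \emph{Propagation of regularity.} Consider the map that sends a point of $\Oin$ to the crossing point of its streamline with the transversal surface of Step 1. This map is locally H\"older continuous. If $v$ is locally $C^{k,\beta}$ on $\Oin$ with $k\ge1$, it is a $C^{k,\beta}$ submersion.

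Consequently, if $\alpha$ is H\"older continuous on that surface, then it is locally H\"older continuous on $\Oin$, and $v\in C^1(\Oin)$ by Lemma \ref{lem:reg}. If $\alpha,\xi$ are smooth on the surface, induction gives $v,\alpha,\xi\in C^\infty(\Oin)$. Moreover, regular values of $\xi$ on the surface are regular values in $\Oin$. In view of \eqref{MP}, this proves (c) in Case II.

\smallskip
3. \emph{Regularity far upstream in Case I.} The field $e=v-v_-$ satisfies
\begin{equation}\label{e}
\curl e=\alpha j-\alpha_-j_-,\qquad\dv(\bar ae)=0,\qquad\bar ae\cdot\nu=0,
\end{equation}
where $\bar a=\int_0^1DJ(v_-+\tau e)\,d\tau$. Here $\curl e$ decays in $L^\infty$, $e$ decays in $C^\beta$, and $\nabla\bar a$ is uniformly locally in $BMO$. Decompose $e=b+\nabla\phi$ and differentiate as in Lemma \ref{lem:reg}. The data $\bar a\,\partial_ib+(\partial_i\bar a)e$ of the differentiated equation decay in $BMO$. By (E2), $e$ decays in the log-Lipschitz norm.

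The streamlines solve $X'=F_-(X)+G(x_1,X)$, where $F_-=v_-'/v_{-,1}$ is Lipschitz and $G$ decays in the log-Lipschitz norm. The distance $D$ between two of them satisfies $|D'|\le CD+Ce^{cx_1}D\log(C/D)$. Since $e^{cx_1}$ is integrable at $-\infty$, there is $\beta_0>0$ such that
\[
D(s-L)\le Ce^{CL}D(s)^{\beta_0}\qquad\text{for }s\le-s_0,\ L\ge0 .
\]
The values of $\alpha$ on the two streamlines therefore differ by at most $Ce^{CL}D(s)^{\beta_0}+Ce^{-cL}$. Optimizing in $L$, we find that $\alpha$ is uniformly H\"older continuous for $x_1\le-s_0$. By Step 2, $v\in C^1(\Oin)$.

Now assume the hypotheses of (c). By interpolation, $\alpha-\alpha_-$ decays in $C^\beta$ for some $\beta>0$. By \eqref{e} and (E2), $e$ decays in $C^{1,\beta}$. Suppose that $e$ decays in $C^{k,\beta}$ for some $k\ge1$. The flow $\Psi_s$ of $F_-$ rotates each circle at a constant rate, so all its derivatives grow at most polynomially in $s$. The variable $Y=\Psi_{-x_1}(X)$ thus solves an equation $Y'=\tilde G(x_1,Y)$ in which $\tilde G$ decays in $C^{k,\beta}$. By Gronwall's inequality, $Y(-\infty)-Y$ decays in $C^{k,\beta}$ as a function of the starting point $(x_1,Y)$.

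We have $\alpha=\alpha_-(Y(-\infty))$ and $\alpha_-(X)=\alpha_-(Y)$. Hence $\alpha-\alpha_-$ decays in $C^{k,\beta}$, and \eqref{e} shows that $e$ decays in $C^{k+1,\beta}$. By induction, $v$, $\alpha$, and $\xi=\xi_-(Y(-\infty))$ are smooth for $x_1\le-s_0$. On a distant section, $Y\mapsto Y(-\infty)$ is close to the identity in $C^1$, so regular values of $\xi_-$ are regular values of $\xi$. Step 2 completes the proof of (c).

\smallskip
4. \emph{The last assertion of} (b). Let $F>0$ be the flux of $\nabla\varphi_0$. Test $\dv J(\nabla\varphi_0)=0$ with $\varphi_0\chi(t)$, where $\chi$ equals one on $[0,s]$ and decreases linearly to zero on the two adjacent unit intervals. The oscillation of $\varphi_0$ on $\{s<t<s+1\}$ is uniformly bounded, so
\[
0\le\int\chi\,J(\nabla\varphi_0)\cdot\nabla\varphi_0\le F\inf_{s<t<s+1}\varphi_0+C .
\]
Thus $\varphi_0$ is bounded below on $\{t\ge-s_0\}$. If $\inf|\nabla\varphi_0|>0$, then \eqref{close} gives $\inf j\cdot\nabla\varphi_0>0$ for small $\delta$. So $\varphi_0\to-\infty$ along every backward streamline, which must therefore reach $\{x_1<-s_0\}$. This means that $\Oin=\overline\Omega$.
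\end{proof}

\subsection{Uniqueness and the critical flux for constant $\alpha$}
For constant $\alpha$ the incoming flow need not be prescribed, and the condition on $K$ disappears.

\begin{proposition}\label{prop:const}
In Case I, let $\alpha$ be a constant with $|\alpha|<\lambda$. There is $F_c\in(0,\infty)$ such that, for each $F\in(0,F_c)$, the system $\dv j=0$, $\curl v=\alpha j$, $j\cdot\nu=0$ has exactly one uniformly subsonic solution with flux $F$. It is smooth on $\overline\Omega$, and $\sup M\to1$ as $F\uparrow F_c$.
\end{proposition}

\begin{proof}
Fix $\bar q$. Take $j^0=Fe_1/|\Sigma|$ in the cylinder, $\alpha^0=\alpha$, and $v^0=\hat v$. Step 1 of Section \ref{sec:ex} is unchanged. By \eqref{b2} and \eqref{eps}, the map $z\mapsto\alpha W(z)$ is a contraction for $\|\cdot\|_{\ul}$. So the modified problem has a unique solution $v_F$, which is smooth by Lemma \ref{lem:reg}.

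For two fluxes $F,F'$, apply \eqref{b2} to $v_F$ and $\tilde v=J^{-1}(J(v_{F'})+j^0_F-j^0_{F'})$. Then $z=\alpha w$ and $f=v_{F'}-\tilde v+\hat v_F-\hat v_{F'}=O(|F-F'|)$. This gives $\|v_F-v_{F'}\|_{\ul}\le C|F-F'|$. By interpolation, $\sup|v_F|$ is continuous in $F$. It vanishes at $F=0$ and is unbounded.

We conclude by the argument of Bers \cite{Be}. Let $F(\bar q)$ be the first flux at which $\sup|v_F|=\bar q$. Any two uniformly subsonic solutions with the same flux solve a common modified problem, so they coincide. Hence $F(\bar q)$ increases with $\bar q$. It is bounded because $|j|\le1$, and we let $F_c$ be its limit as $\bar q\uparrow\qcr$.

Suppose that $\sup|v|\le q'<\qcr$ along a sequence $F\uparrow F_c$, and fix $\bar q\in(q',\qcr)$. By continuity, $\sup|v_F|<\bar q$ for all $F$ near $F_c$. This contradicts the fact that $F(q'')\to F_c$ as $q''\uparrow\qcr$.
\end{proof}

\section{Vortex Sheets with a Jump of the Stagnation Pressure}\label{sec:sheet}

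\begin{proof}[Proof of Theorem {\rm\ref{thm:sheet}}]
We take $\Gamma_0$ so small that the background is uniformly subsonic. There are three steps.

\smallskip
1. \emph{The flow for a given sheet.} Choose a bounded linear map that sends $(\chi,f)\in(H^{l+1/2})^2$ to a field $\Xi\in H^{l+1}(\{r<1\})$ equal to $\chi e_r$ on $r=r_0$ and to $fe_r$ on $r=1$. For small data, $\mathrm{id}+\Xi$ maps $\mathcal N_1,\mathcal N_2$ diffeomorphically onto the regions occupied by the two streams. In the coordinates of $\mathcal N_i$ we seek the velocity in the form
\[
u=(\mathrm I+D\Xi)^{-\top}(\bar u+\nabla\phi_i),\qquad\nabla\phi_i\in H^l(\mathcal N_i).
\]
We define $\rho$ and $p$ by Bernoulli's law, with the background values of $B$ and $S$. The flow is irrotational, so the momentum and energy equations follow from the mass equation.

Let $\Pi_i$ be the orthogonal projection of $L^2(\mathcal N_i)$ onto the square-integrable gradients. By regularity for the Neumann problem, it is bounded on $H^l$. The mass equation, the slip conditions on the sheet and on the wall, and the flux condition are together equivalent to
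\begin{equation}\label{mass}
\Pi_i\big[\det(\mathrm I+D\Xi)\,(\mathrm I+D\Xi)^{-1}\rho u-\bar\rho\bar u\big]=0 .
\end{equation}
Since $H^l$ is an algebra, the left-hand side is a smooth function of $(\nabla\phi_i,\chi,f)$ near zero. Its derivative in the first variable is
\[
\nabla\phi\mapsto\Pi_i(a\nabla\phi),\qquad a=\bar\rho\,\big(\mathrm I-\bar c^{-2}\,\bar u\otimes\bar u\big).
\]
The matrix $a$ is uniformly positive definite. By the Lax--Milgram lemma and elliptic regularity, this derivative is an isomorphism on the gradients in $H^l$. The implicit function theorem solves \eqref{mass} uniquely near zero.

The only remaining Rankine--Hugoniot condition is
\[
\mathcal F(\chi,f):=(p_1-p_2)\big|_{\rm sheet}=0 .
\]
Here $\mathcal F$ is a smooth map into $H^{l-1/2}(\R\times\mathbb T)$, and $\mathcal F(0,0)=0$.

\smallskip
2. \emph{The linearized operator.} Let $f=0$. To first order, the change of the velocity at a fixed point is $\nabla\psi_i$ with $\psi_i=\phi_i-\Xi\cdot\bar u$. It satisfies
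\[
\dv(a\nabla\psi_i)=0\ \text{ in }\mathcal N_i,\qquad \partial_r\psi_i=\bar u\cdot\nabla\chi\ \text{ on }r=r_0,\qquad\partial_r\psi_2=0\ \text{ on }r=1 .
\]
The change of $p_i$ on the displaced sheet is $-\rho_i\bar u\cdot\nabla\psi_i+\chi\,\partial_r\bar p$. At $r=r_0$, $\partial_r\bar p$ equals zero in the core and $\rho_2\Gamma^2/r_0^3$ outside.

Take the Fourier transform in $(x_1,\vartheta)$, with dual variables $(k,n)\in\R\times\mathbb Z$. It suffices to consider $k\ne0$. Put $\omega_1(r)=U_1k$ and $\omega_2(r)=U_2k+\Gamma n/r^2$, and let
\[
E_i=\min_{Z(r_0)=1}\int\bar\rho\,\Big(|Z'|^2+\Big(k^2+\frac{n^2}{r^2}-\frac{\omega_i^2}{\bar c^2}\Big)|Z|^2\Big)\,r\,dr>0 .
\]
The integral is taken over $(0,r_0)$ for $i=1$ and over $(r_0,1)$ for $i=2$. The minimizers $Z_i$ satisfy $E_1=r_0\rho_1Z_1'(r_0)$ and $E_2=-r_0\rho_2Z_2'(r_0)$. Moreover, $\hat\psi_i=\mathrm i\,\omega_i(r_0)\hat\chi\,Z_i/Z_i'(r_0)$. Hence $\partial_\chi\mathcal F(0,0)$ is the Fourier multiplier
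\begin{equation}\label{symbol}
\mathcal D(k,n)=r_0\sum_{i=1}^2\frac{\rho_i^2\,\omega_i(r_0)^2}{E_i}-\frac{\rho_2\Gamma^2}{r_0^3}.
\end{equation}

\smallskip
3. \emph{Coercivity.} Put $s=(k^2+n^2)^{1/2}$, $L=\log(1/r_0)$, and $\rho_*=\max_{\mathcal N_2}\bar\rho=\rho_2+O(\Gamma^2)$. We have $k^2+n^2/r^2\le s^2/r^2$. The trial functions $(r/r_0)^s$ and $\cosh(s\log r)/\cosh(sL)$ give
\begin{equation}\label{Ei}
E_1\le\rho_1s,\qquad E_2\le\rho_*\,s\tanh(sL).
\end{equation}
Since $\Gamma\ne0$, the linear forms $\omega_1(r_0)$ and $\omega_2(r_0)$ in $(k,n)$ are independent. Therefore
\begin{equation}\label{ell}
\mathcal D\ge c_1s-C\qquad\text{for some }c_1>0 .
\end{equation}

We next show that $\inf\mathcal D>0$ when $\Gamma$ is small and nonzero. For $n=0$, the trial function $Z=1$ gives $E_1\le\frac12\rho_1k^2r_0^2$. Hence $\mathcal D\ge2\rho_1U_1^2/r_0-\rho_2\Gamma^2/r_0^3>0$.

Let $n\ne0$, so that $s\ge1$. Condition \eqref{jet} says exactly that $\tanh L+d<1$. Fix $\tau>0$, and then $\Gamma_0$, such that
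\[
\Lambda:=(1+\tau^2)\Big(\frac{\rho_*}{\rho_2}\tanh L+d\Big)<1\qquad\text{for }|\Gamma|<\Gamma_0 .
\]
If $|k|\ge\tau|n|$, the first term of the sum in \eqref{symbol} gives
\[
\mathcal D\ge\frac{r_0\rho_1U_1^2\,\tau^2}{1+\tau^2}-\frac{\rho_2\Gamma^2}{r_0^3},
\]
which is positive after reducing $\Gamma_0$. If $|k|\le\tau|n|$, we apply the Cauchy--Schwarz inequality to $\Gamma n/r_0^2=\omega_2(r_0)-(U_2/U_1)\,\omega_1(r_0)$. Together with \eqref{Ei} and the bound $\tanh(sL)\le s\tanh L$, this gives
\[
\frac{\Gamma^2n^2}{r_0^4}\le\Big(\frac{E_2}{\rho_2^2}+\frac{U_2^2E_1}{U_1^2\rho_1^2}\Big)\sum_{i}\frac{\rho_i^2\omega_i(r_0)^2}{E_i}
\le\frac{\Lambda n^2}{\rho_2}\sum_{i}\frac{\rho_i^2\omega_i(r_0)^2}{E_i}.
\]
So $\mathcal D\ge(\Lambda^{-1}-1)\rho_2\Gamma^2/r_0^3>0$.

Combining these bounds with \eqref{ell}, we obtain $\mathcal D\ge c_2(1+s)$ for some $c_2>0$. The bounded operator $\partial_\chi\mathcal F(0,0):H^{l+1/2}\to H^{l-1/2}$ is thus an isomorphism. The implicit function theorem gives the solution, its estimate, and its local uniqueness. The $C^1$ regularity and the convergence at both ends follow from the Sobolev embedding of $H^l$.
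\end{proof}

\begin{remark}\rm
Without swirl, $\mathcal D(0,n)=0$ for every $n\ne0$, and \eqref{ell} fails. This degeneracy is not seen by axisymmetric perturbations, for which $n=0$. The symbol \eqref{symbol} is a compressible analogue of the energy of a sharp-boundary screw pinch in plasma physics, where the stabilizing effect of non-parallel fields is classical; see \cite{Fr}. Toroidal sharp-boundary equilibria without symmetry were constructed by a different method in \cite{BL}.
\end{remark}

\section{Remarks on the Remaining Problems}\label{sec:rem}

Our results leave the following questions open.

First, we do not prove uniqueness in Theorem \ref{thm:main} when $\alpha$ is not constant. The inlet data do not determine $\alpha$ and $\xi$ outside $\Oin$. Even when $\Oin=\overline\Omega$, we have no uniform Lipschitz bound for $v$ far downstream, and the elliptic part of the system carries differences from there back upstream. We also do not claim that the flow has a limit at the outlet.

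Second, we do not know whether the conditions $A<\lambda$ and $K<\kappa$ are necessary for existence.

Third, a stagnation pressure that varies arbitrarily, in a nozzle that is also arbitrary, is not covered. In that case $\alpha$ is no longer transported, and the bound $|\curl v|\le A|j|$ on which Section \ref{sec:ex} rests is lost. In this respect the planar theory of \cite{CHWX} still has no full three-dimensional counterpart.

\end{document}
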